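\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\zz}{{\mathfrak z}}
\newcommand{\ai}{{\mathfrak i}}
\newcommand{\aj}{{\mathfrak j}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ind}{ind}

\title{Completing the argument shift on solvable Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

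\begin{document}

\maketitle

\begin{abstract}
The dual space of a Lie algebra $\g$ carries the Lie--Poisson bracket and, for every $a\in\g^*$, the constant bracket obtained by freezing the argument at $a$. The generalised argument shift conjecture of Bolsinov and Zhang asks for $\frac12(\dim\g+\ind\g)$ algebraically independent polynomials that commute with respect to both brackets. We prove it for all solvable Lie algebras over an algebraically closed field of characteristic zero and for all $a$, regular or not. The result is new already for nilpotent algebras, for which it had been verified up to dimension seven.

The two brackets determine a skew-Hamiltonian operator whose eigenvalues are the points where the line $x-\lambda a$ meets the singular set. We select an invariant Lagrangian subspace of this operator at each of these points, and we show that a suitable selection is integrated by polynomials.
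\end{abstract}

\section{Introduction}\label{intro}

A point $x$ of the dual space of a finite-dimensional Lie algebra $\g$ defines the skew-symmetric form $A_x(u,v)=x([u,v])$ on $\g$. The point is {\it regular} if the rank of this form is maximal, and {\it singular} otherwise; the corank at a regular point is the index of $\g$. For a fixed $a\in\g^*$, one has two Poisson brackets on polynomials on $\g^*$:
$$
\{f,g\}(x)=A_x(df,dg),\qquad \{f,g\}_a(x)=A_a(df,dg).
$$
A family of polynomials is in {\it bi-involution} if its members commute with respect to both brackets. It is {\it complete} if it contains $b(\g)=\frac12(\dim\g+\ind\g)$ algebraically independent members, the largest number possible.

Mishchenko and Fomenko \cite{MF} observed that the shifts $f(x-\lambda a)$ of coadjoint invariants are in bi-involution. For regular $a$, the shifts form a complete family exactly when the singular set has codimension at least two \cite{Bo}. A complete family that commutes with respect to the first bracket alone exists on every Lie algebra, by a theorem of Sadetov \cite{Sa}. Bolsinov and Zhang \cite{BZ} conjectured that, for regular $a$, there is always a complete family in bi-involution. This is the {\it generalised argument shift conjecture}.

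The difficulty comes from hypersurfaces in the singular set. Izosimov \cite{Iz} added the shifts of their equations. The resulting family is complete if and only if the stabilizer of a generic point of each such hypersurface is the direct sum of the non-abelian two-dimensional algebra and an abelian algebra of dimension $\ind\g$; see also \cite{Ko1}. No hypersurface has this property if $\g$ is nilpotent. The nilpotent case has been approached through classification lists: Vorushilov \cite{Vo} reached dimension seven, and Lobzin \cite{Lo} treated singular $a$ as well, in dimensions up to seven. In arbitrary dimension, Kozlov \cite{Ko2} constructed complete families in bi-involution that consist of local analytic functions.

Our main result, Theorem \ref{main}, is that the conjecture holds for every solvable Lie algebra and every $a\in\g^*$. The frozen bracket may even be replaced by any constant bracket compatible with the Lie--Poisson one (Corollary \ref{cocycle}). We make no claim about algebras that are not solvable. The ground field $\kk$ is algebraically closed and of characteristic zero throughout.

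The argument falls into two parts. The first one concerns pencils of forms and formal arcs.

Our starting point is the way Fuchs and Tabachnikov \cite{FT} explain the double spectrum of the second evolute map of polygons. Two skew-symmetric maps give a symplectic structure and a skew-Hamiltonian operator, and such an operator splits into two halves that act on Lagrangian subspaces \cite{FMMX}. For the forms $A_x$ and $A_a$, this linear algebra is a part of the Jordan--Kronecker theory used in \cite{BZ}. What is needed is to choose one half, for all $x$ at once, so that it is spanned by differentials of polynomials. Theorem \ref{pencil} produces a half from Lagrangian subspaces of a single form, $A_{x-\lambda a}$, taken over the field of Laurent series at each eigenvalue.

The second part concerns Lie algebras. We take for these Lagrangian subspaces the tangent spaces to invariant Lagrangian fibrations of the coadjoint orbits. The integrals are then the gauge invariants of the germs of the line $x-\lambda a$ at its singular points. For a nilpotent algebra, there are always enough polynomial invariants. For a solvable one, a torus is present and the invariants may be only rational. We show, with the help of Brouwer's theorem, that each singular hypersurface has a fibration for which this does not happen (Proposition \ref{balance} and Theorem \ref{local}). Theorem \ref{explicit} lists the resulting polynomials.

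\paragraph{Borrowed ideas.} Lemma \ref{half} is a standard device from the theory of Witt groups, cf.\ \cite{MH}. Lemma \ref{normal} adapts to arcs the parameterization of unipotent orbits by jump indices, due to Chevalley, Rosenlicht and Pukanszky, and the first operation in Lemma \ref{operations} is the inductive step of Kirillov's orbit method; see \cite{CG} for both. Invariant commutative subalgebras for one bracket go back to Vergne \cite{Ve}. The last section uses leading terms as in Ziglin's lemma \cite{Zi}, limits of commutative subalgebras as in \cite{Sh}, truncation by a semi-invariant as in \cite{OV}, and the Malcev splitting.

\section{Pencils and arcs}\label{tools}

\subsection{Two skew-symmetric forms and a skew-Hamiltonian operator}\label{forms}

Let $A$ and $B$ be skew-symmetric forms on a finite-dimensional space $V$ over an algebraically closed field $F$. We regard them as maps $V\to V^*$, so that $(Av)(u)=A(v,u)$. Put $A_\lambda=A-\lambda B$, and assume that $\rk B$ equals the rank of $A_\lambda$ over $F(\lambda)$. Let $\lambda_1,\dots,\lambda_d\in F$ be the values of $\lambda$ at which the rank drops.

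Let $W$ be the image of $A_\lambda$ over $F(\lambda)$. It is the annihilator of $\Ker A_\lambda$, and it carries the symplectic form $\langle\delta,A_\lambda\eta\rangle=\delta(\eta)$. At the point $\lambda_i$, put $t=\lambda-\lambda_i$ and
$$
W_i=W\otimes F((t)),\qquad \Lambda_i=A_\lambda V[[t]],\qquad \Lambda_i'=W_i\cap V^*[[t]].
$$
The lattices $\Lambda_i\subset\Lambda_i'$ are dual: each of them consists of the vectors whose products with the other one lie in $F[[t]]$.

At a point where the rank does not drop, the Smith normal form shows that the image and the kernel of $A_\lambda$ over the power series are direct summands, and that they reduce to the image and the kernel at this point. In particular, the two lattices coincide there. The same applies to $\lambda^{-1}A_\lambda$ at infinity. Thus
$$
M:=\bigoplus_i\Lambda_i'/\Lambda_i=(W\cap V^*[\lambda])/A_\lambda V[\lambda].
$$
By duality, $\omega(m,m')=\sum_i{\rm Res}_{\lambda_i}\langle m_i,m_i'\rangle$ is a symplectic form on the finite-dimensional space $M$. The operator $R$ of multiplication by $\lambda$ is skew-Hamiltonian: $\omega(Rm,m')=\omega(m,Rm')$.

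Let $D_0=V^*\cap W$ be the space of constant vectors in $W$, and let $\pi\colon D_0\to M$ be the natural map.

\begin{lemma}\label{residues}
The map $\pi$ is onto, and $D_0\subset BV$. If $Bv,Bv'\in D_0$, then
$$
\omega(\pi Bv,\pi Bv')=-B(v,v'),\qquad \omega(R\pi Bv,\pi Bv')=-A(v,v').
$$
\end{lemma}

\proof Since the rank does not drop at infinity, the leading coefficient of any $\delta\in W\cap V^*[\lambda]$ has the form $Bu$. In particular, $D_0\subset BV$. If $\delta$ has degree $k\geq1$, then $\delta+A_\lambda(\lambda^{k-1}u)$ has smaller degree. Hence $\pi$ is onto.

For the same reason, $Bv'=A_\lambda\zeta$ for a series $\zeta=-v'\lambda^{-1}-v''\lambda^{-2}-\dots$ Comparing the coefficients gives $Bv''=Av'$, and therefore
$$
\langle Bv,Bv'\rangle=-B(v,v')\lambda^{-1}-A(v,v')\lambda^{-2}-\dots
$$
The left-hand side is a rational function with poles only at the points $\lambda_i$. Apply the residue theorem to this function and to its product with $\lambda$. \proofend

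\begin{lemma}\label{half}
Let $E_i\subset W_i$ be Lagrangian subspaces over $F((t))$. Then the image $L$ of $\bigoplus(E_i\cap\Lambda_i')$ in $M$ is an $R$-invariant Lagrangian subspace.
\end{lemma}

\proof Clearly, $L$ is invariant and isotropic. Suppose that the products of $\delta\in\Lambda_i'$ with all vectors of $E_i\cap\Lambda_i'$ have zero residues. Since $E_i\cap\Lambda_i'$ is a module over $F[[t]]$, these products lie in $F[[t]]$. This module is a direct summand of $\Lambda_i'$, so the functional $\langle\delta,\cdot\,\rangle$ extends from it to a functional $\Lambda_i'\to F[[t]]$. The extension is the product with some $\delta'\in\Lambda_i$. Then $\delta-\delta'$ is orthogonal to $E_i$, hence belongs to $E_i$, and the class of $\delta$ belongs to $L$. \proofend

\begin{theorem}\label{pencil}
Let $E_i\subset W_i$ be Lagrangian subspaces, and let
$$
D=\{\delta\in D_0:\ \delta\in E_i+\Lambda_i\ \mbox{ for } i=1,\dots,d\}.
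$$
Then the annihilator of $D$ in $V$ is isotropic for both $A$ and $B$, and its dimension is $\dim V-\frac12\rk B$.
\end{theorem}

\proof One has $D=\pi^{-1}(L)$. By the two lemmas, the space $P=\{v: Bv\in D\}$ is isotropic for $A$ and $B$, and $D=BP$. Hence the annihilator of $D$ is the $B$-orthogonal complement $P^\perp$, and it suffices to prove that $P^\perp\subset P$.

Let $v\in P^\perp$. If $\sum\kappa_j\lambda^j$ is a polynomial vector in $\Ker A_\lambda$, then
$$
B\kappa_j=A_\lambda(\kappa_{j+1}+\kappa_{j+2}\lambda+\dots),
$$
so $\kappa_j\in P$. Therefore $Bv$ annihilates $\Ker A_\lambda$, that is, $Bv\in D_0$. By Lemma \ref{residues}, $\pi Bv$ is orthogonal to $\pi(D)=L$. Thus $\pi Bv\in L$ and $v\in P$. \proofend

\subsection{Normal forms of arcs}\label{arcs}

Let $G=T\ltimes N$, where $T$ is a torus and $N$ is a unipotent group, and let $\g=\h\oplus\n$ be the Lie algebra of $G$. The words {\it weight} and {\it homogeneous} refer to the action of $T$.

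Let $\mathcal R$ be an integral domain over $\kk$, graded by the characters of $T$, and let $F=\Frac\mathcal R$. Denote by $U$ the group of elements of $G(F[[t]])$ whose value at $t=0$ lies in $N$. It is a pro-unipotent group, with the Lie algebra $\uu=\n_F+t\g_F[[t]]$. Derivations of $F$ are taken over $\kk$, and they act on series coefficientwise.

Let $V$ be a finite-dimensional $G$-module. Choose a homogeneous basis $\ell_1,\ell_2,\dots$ of $V^*$ such that $N$ changes each $\ell_j$ by a combination of the preceding ones. The {\it coordinates} of an arc $v\in V_F[[t]]$ are the coefficients of the series $\ell_j(v)$, ordered first by the power of $t$ and then by $j$. In these coordinates, $U$ acts by unitriangular matrices.

Fix an arc $v$ such that the coefficients of each $\ell_j(v)$ lie in $\mathcal R$ and have the same weight as $\ell_j$. Consider the polynomials $\Phi$ over $\kk$, in finitely many coordinates, that are constant on the orbit $Uv$. Their values $\Phi(v)$ form a subalgebra $I(v)\subset\mathcal R$.

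For $\tau\in T$, the grading gives an automorphism $\sigma$ of $F$ with $\sigma(v)=\tau v$, and then $\sigma(Uv)=\tau Uv$. Hence the space of these polynomials $\Phi$ is $T$-invariant. So $I(v)$ is graded, and its homogeneous elements are values of homogeneous $\Phi$.

\begin{lemma}\label{normal}
There is a point $w=uv$, $u\in U$, whose coordinates lie in $\Frac I(v)$ and have the same weights as those of $v$. For a derivation $\delta$ of $F$, the following are equivalent:
$$
\delta I(v)=0;\qquad \delta w=0;\qquad \delta v\in\uu v.
$$
The same holds for a point $v\in V\otimes\mathcal R$, with $N(F)$ and $\n_F$ in place of $U$ and $\uu$. In this case $u$ is defined over the ring ${\mathcal R}\cdot\Frac I(v)$.
\end{lemma}

\proof Call $i$ a {\it jump} if some vector of $\uu v$ has its first non-zero coordinate in place $i$. Since $\uu(uv)=u(\uu v)$, all points of the orbit have the same jumps.

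Two points $v'$ and $\exp(\eta)v'$ of the orbit can first differ only at a jump. Indeed, if their first $i-1$ coordinates agree, then these coordinates of $\eta v'$ vanish, because $\eta$ acts nilpotently on the truncated arcs. The $i$-th coordinate of the difference then equals that of $\eta v'$. So the orbit contains at most one point $w$ that vanishes at all jumps.

To construct $w$, we start with an arbitrary $v'\in Uv$ and correct one coordinate at a time. Put $F_0=\Frac I(v)$. Suppose that we have reached a point $v''$ whose coordinates are polynomials over $F_0$ in those of $v'$, and whose first $i-1$ coordinates vanish at the jumps, lie in $F_0$, and do not depend on $v'$.

If $i$ is not a jump, then $v''_i$ does not depend on $v'$ either. So it is given by a polynomial over $F_0$ that is constant on the orbit. Clear the denominators, and replace each coefficient by a polynomial $\Phi$ representing it. This shows that $v_i''\in F_0$.

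If $i$ is a jump, consider the equations $(\eta v'')_j=0$ for $j<i$ and $(\eta v'')_i=1$ on $\eta\in\uu$. They are linear and involve only the first $i-1$ coordinates of $v''$. Hence they have a solution over $F_0$ that does not depend on $v'$, and we apply $\exp(-v_i''\eta)$.

The product of these corrections can be made convergent. By the Smith normal form, there is a number $c$, the same along the orbit, such that $\uu v''\cap t^{k+c}V_F[[t]]\subset t^k\uu v''$ for all $k$. So, when correcting a coefficient of $t^{k+c}$, we may require $\eta\in t^k\uu$. This gives $u$ and $w$. By uniqueness, $\sigma(w)=\tau w$, which is the statement about the weights.

If $\delta I(v)=0$, then $\delta w=0$. If $\delta w=0$, then $\delta v=-(u^{-1}\delta u)v\in\uu v$. If $\delta v=\eta v$ with $\eta\in\uu$, then $\delta\Phi(v)=d\Phi(\eta v)=0$ for every $\Phi$ constant on the orbit.

For a point of $V\otimes\mathcal R$, the proof is the same and has finitely many steps. \proofend

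\subsection{Leading terms}

\begin{lemma}\label{growth}
Let $\mathcal A$ be a subalgebra of a polynomial ring. Suppose that, for some $c$ and all $k$, it contains $\binom{k+b}{b}$ linearly independent polynomials of degree at most $ck$. Then, for any lexicographic order, $\mathcal A$ contains $b$ polynomials with linearly independent leading exponents. Such polynomials are algebraically independent.
\end{lemma}

Note that the hypothesis holds if $\mathcal A$ contains $b$ algebraically independent elements.

\proof The number of distinct leading exponents in a space of polynomials equals its dimension, whereas a subspace of dimension less than $b$ contains only $O(k^{b-1})$ integer points of norm at most $ck$. This proves the first claim. Distinct monomials in the chosen polynomials have distinct leading exponents, which proves the second one. \proofend

\section{Solvable algebras}\label{algebras}

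In Sections \ref{orbit}--\ref{integrals}, we assume that
\begin{quote}
$(*)$\quad $\g=\h\oplus\n$ is the Lie algebra of $G=T\ltimes N$, and every semi-invariant polynomial on $\g^*$ is invariant.
\end{quote}
Nilpotent algebras satisfy $(*)$ with $T$ trivial. The assumption is removed in Section \ref{general}.

\subsection{The generic orbit and its fibrations}\label{orbit}

Let $Z$ be the algebra of $N$-invariant polynomials on $\g^*$. It is spanned by semi-invariants of $G$, so it consists of $G$-invariants. Put $K=\Frac Z$ and $\OO=\kk[\g^*]\otimes_ZK$.

Apply the last part of Lemma \ref{normal} to the generic point $x$ of $\g^*$, for which $I(x)=Z$. We obtain a point $\xi=ux\in\g^*_K$, where $u\in N(\OO)$. Hence $\OO$ is the coordinate ring of the orbit $N\xi$ over $K$. Since $K$ has weight zero, $\xi$ is fixed by $T$. In particular, all points of a dense open subset of $\g^*$ are conjugate to regular points fixed by $T$.

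By the same lemma, the common kernel of the differentials of $Z$ at $x$ is $\n x$. It contains $\g x$, so the two spaces are equal, and these differentials span $\Ker A_x$. The same is then true at $\xi$, and therefore $\Ker A_\xi$ has weight zero.

The form $A_\xi$ on $\n_K$ is $T$-invariant; the sign $\perp$ will refer to this form. Since $\h\subset\Ker A_\xi$, its kernel $\zz$ is the Lie algebra of the stabilizer of $\xi$ in $N$, and $\zz$ has weight zero.

Call a $T$-invariant subspace $\ai\subset\n_K$ {\it admissible} if $\q=\ai^\perp$ is a subalgebra that contains $\ai$ as an ideal. For example, $0$ is admissible. The form descends to the nilpotent algebra $\m=\q/\ai$. Its kernel there is the image of $\zz$, so it pairs the spaces of opposite non-zero weights perfectly.

For a real linear function $\gamma$ of the weights, let $\m_{\gamma>0}$ be the sum of the weight spaces on which $\gamma$ is positive; $\m_{\gamma\geq0}$ and $\m_{\gamma<0}$ are defined likewise.

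\begin{lemma}\label{operations}
Let $\ai$ be admissible, and let $e$ be a homogeneous central element of $\m$. Then the preimages in $\q$ of the following subspaces of $\m$ are admissible:
$$
Ke,\qquad \m_{\gamma>0},\qquad \m_{\gamma>0}\cap e^\perp,\qquad (\m_{\gamma>0}\cap e^\perp)+Ke.
$$
\end{lemma}

\proof By the Jacobi identity, $e^\perp$ contains $[\m,\m]$, so it is an ideal. The orthogonal complements of the four subspaces in $\m$ are
$$
e^\perp,\qquad \m_{\gamma\geq0},\qquad \m_{\gamma\geq0}+Ke,\qquad (\m_{\gamma\geq0}+Ke)\cap e^\perp.
$$
Since $e$ is central and $\m_{\gamma>0}$ is an ideal of the subalgebra $\m_{\gamma\geq0}$, each of them is a subalgebra that contains the respective subspace as an ideal. \proofend

For an admissible $\ai$, the group $Q=\exp\q$ contains the stabilizer of $\xi$, and the orbit $N\xi$ fibers over $N/Q$. Let $\OO_\ai=K[N/Q]\subset\OO$. This is a finitely generated $G$-invariant subalgebra, and $\OO_0=K$. If $\ai=\ai^\perp$, then the fibers are Lagrangian.

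\begin{lemma}\label{malcev}
Let $\ai\subset\aj$ be admissible. Then $\OO_\aj=\OO_\ai[s_1,\dots,s_r]$, where the $s_k$ are homogeneous polynomials on $\g^*$ whose weights are those of the space $(\aj+\zz)/(\ai+\zz)$.
\end{lemma}

\proof Put $\q'=\aj^\perp$ and $Q'=\exp\q'$. A proper subalgebra of a nilpotent algebra is smaller than its normalizer, so the chain $\n_K\supset\q\supset\q'$ refines to a chain of $T$-invariant subalgebras with steps of codimension one. Choose homogeneous vectors $e_1,\dots,e_n$ complementing the successive steps. The products $\exp(c_1e_1)\cdots\exp(c_ne_n)Q'$ give homogeneous coordinates $c_k$ on $N/Q'$, and the projection to $N/Q$ forgets the last $r=\dim\q/\q'$ of them. These have the weights of $(\q/\q')^*\cong(\aj+\zz)/(\ai+\zz)$. Multiplying them by elements of $Z$ makes them polynomials. \proofend

\subsection{Invariants on a singular hypersurface}\label{hyper}

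Fix a regular point $a\in\g^*$ that is fixed by $T$, and an irreducible hypersurface $S$ in the singular set. This hypersurface is a $G$-invariant cone that does not contain $a$, so every line parallel to $a$ meets $S$.

We use Section \ref{arcs} with ${\mathcal R}=\kk[S]$. Let $y\in\g^*_F$ be the generic point of $S$, and consider the arc
$$
y(t)=y-ta.
$$
No non-zero polynomial vanishes on this arc. Hence the elements of $\OO$ and their differentials can be evaluated at every arc $z\in Uy(t)$. For an admissible $\ai$, let $E_\ai(z)\subset\g^*_F((t))$ be the common kernel of the differentials $df(z)$, $f\in\OO_\ai$. It is the tangent space at $z$ to the fiber of $N\xi\to N/Q$.

Choose a finite-dimensional $G$-submodule $V^*\subset\OO_\ai\cap\kk[\g^*]$ that contains generators of the field $K$ and of the $K$-algebra $\OO_\ai$. It defines an equivariant polynomial map $\Psi\colon\g^*\to V$ with $\Ker d\Psi(z)=E_\ai(z)$. Since $T$ fixes $a$, Lemma \ref{normal} applies to the arc $\Psi(y(t))$. Let
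$$
I(\ai)=\bigcup_V I(\Psi(y(t)))\subset\kk[S].
$$
This is a graded algebra, and it grows with $\ai$. By Lemma \ref{normal}, for a derivation $\delta$ of $F$,
\begin{equation}\label{kernel}
\delta I(\ai)=0\quad\Longleftrightarrow\quad \delta y\in E_\ai(y(t))+\uu\, y(t).
\end{equation}

Fix one $V$, take $u$ from that lemma, and call $z=uy(t)$ a {\it normal arc} for $\ai$. It has two properties:\smallskip

(N1) if $\delta I(\ai)=0$, then $\delta z\in E_\ai(z)$;

(N2) if a subtorus $T'$ acts trivially on $I(\ai)$, then $f(z)=0$ for every homogeneous $f\in\OO_\ai$ of non-zero $T'$-weight.\smallskip

Property (N1) is the equality $\delta w=0$. Property (N2) holds for $f\in V^*$, since the coefficients of $f(z)$ lie in $\Frac I(\ai)$ and have the weight of $f$. It follows for all $f$, since $V^*$ generates $\OO_\ai$ over $K$.

\begin{lemma}\label{weights}
Let $\ai\subset\aj$ be admissible, and let a subtorus $T'$ act trivially on $I(\ai)$. Then every $T'$-weight of $I(\aj)$ is a non-negative integer combination of $T'$-weights of $\aj/\ai$.
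\end{lemma}

\proof Let $\Sigma$ be the semigroup of such combinations, and let $z$ be a normal arc for $\ai$. By Lemma \ref{malcev} and (N2), a homogeneous $f\in\OO_\aj$ vanishes at $z$ unless its $T'$-weight lies in $\Sigma$.

A non-zero homogeneous element of $I(\aj)$ is a homogeneous polynomial in the coefficients of several series $f(y(t))$ with homogeneous $f\in\OO_\aj$, and it keeps its value when $y(t)$ is replaced by $z$. So one of its monomials does not vanish at $z$, and the $T'$-weight of this monomial lies in $\Sigma$. \proofend

\subsection{Balancing the weights}\label{balancing}

Call an admissible subspace $\ai$ {\it balanced} if the convex cone generated by the weights of $I(\ai)$ is a linear subspace. For instance, $0$ is balanced, because $I(0)$ has weight zero.

\begin{proposition}\label{balance}
Let $\ai$ be a balanced subspace of maximal dimension, and let $T'$ be the largest subtorus acting trivially on $I(\ai)$. Then the $T'$-weights of $\m=\ai^\perp/\ai$ are $\pm\chi_1,\dots,\pm\chi_r$, each of multiplicity one, where $\chi_1,\dots,\chi_r$ are linearly independent.
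\end{proposition}

\proof In this proof, weights are restricted to $T'$. For an admissible $\aj\supset\ai$, let $C(\aj)$ be the convex cone generated by the weights of $I(\aj)$. The kernel of the restriction to $T'$ is the cone of the $T$-weights of $I(\ai)$, and $I(\ai)\subset I(\aj)$. Hence $\aj$ is balanced if and only if $C(\aj)$ is a subspace. By maximality,
\begin{equation}\label{notsub}
C(\aj)\ \mbox{is not a subspace if}\ \aj\neq\ai;\ \mbox{in particular,}\ C(\aj)\neq0.
\end{equation}

Let $X$ be the real span of the weights of $\m$. For a non-zero $\gamma\in X^*$, the spaces $\m_{\gamma>0}$ and $\m_{\gamma<0}$ are dual and non-zero. If they are lines, call their sum an {\it isolated plane}. Let $\gamma_1,\dots,\gamma_r$ define all the distinct isolated planes, and let $\pm\chi_k$ be the weights of the $k$-th one. Since $\gamma_k$ vanishes on all weights of $\m$ except $\pm\chi_k$, the $\chi_k$ are independent. Let $\m_0$ be the sum of the remaining weight spaces. We need to show that $\m_0=0$.

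Suppose that $\m_0\neq0$. This is a subalgebra, being the part of $\m$ on which all $\gamma_k$ vanish. It preserves the two lines of each isolated plane and, by nilpotency, commutes with them. Hence a non-zero $T$-homogeneous element $e$ of the center of $\m_0$ is central in $\m$. Let $\chi$ be its weight, and let $\aj_e$ be the preimage of $Ke$. By Lemma \ref{weights} and (\ref{notsub}), $\chi\neq0$ and $C(\aj_e)$ is the ray spanned by $\chi$.

For a non-zero $\gamma\in X^*$, let $\aj_\gamma$ be the preimage of $\m_{\gamma>0}\cap e^\perp$. This intersection is not zero: either $\dim\m_{\gamma>0}\geq2$, or $\m_{\gamma>0}$ lies in an isolated plane, which is orthogonal to $\m_0$. Thus $C(\aj_\gamma)\neq0$. By Lemma \ref{weights}, this cone lies in $X$, and $\gamma$ is positive on its non-zero vectors.

The weights of $\m$ define a hyperplane arrangement in $X^*$. The subspace $\aj_\gamma$ depends only on the face $\sigma$ of the arrangement that contains $\gamma$, and $\aj_\sigma\subset\aj_{\sigma'}$ if $\sigma$ lies in the closure of $\sigma'$. For each non-zero face, choose a vector $\gamma_\sigma\in\sigma$ and a vector $v_\sigma$ in the relative interior of $C(\aj_\sigma)$. Extend the assignment $\gamma_\sigma\mapsto v_\sigma$ linearly to the cones of the barycentric subdivision. We obtain a continuous positively homogeneous map $\varphi\colon X^*\to X$ such that, for $\gamma\neq0$, the vector $\varphi(\gamma)$ lies in the relative interior of $C(\aj_\gamma)$. In particular,
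$$
\gamma(\varphi(\gamma))>0\quad\mbox{for all }\gamma\neq0.
$$
Identify $X^*$ with $X$ by a Euclidean structure. The inequality shows that $\varphi/|\varphi|$ is a map of the unit sphere homotopic to the identity. By Brouwer's theorem it is onto, and so is $\varphi$.

Choose $\gamma$ with $\varphi(\gamma)=-\chi$, and let $X_1$ be the span of $C(\aj_\gamma)$. Since $-\chi$ is a relative interior point of this cone, $C(\aj_\gamma)+C(\aj_e)=X_1$. The subspace $\aj=\aj_\gamma+\aj_e$ is admissible by Lemma \ref{operations}, and $C(\aj)\supset X_1$. On the other hand, the subtorus of $T'$ annihilated by the rational subspace $X_1$ acts trivially on $I(\aj_\gamma)$ and on $\aj/\aj_\gamma$. By Lemma \ref{weights}, it acts trivially on $I(\aj)$. Hence $C(\aj)=X_1$, in contradiction with (\ref{notsub}). \proofend

\begin{theorem}\label{local}
There exist a subalgebra $J_S\subset\kk[S]$ and a Lagrangian subspace $E$ of the image of $A_{y(t)}$ over $F((t))$ such that, for every derivation $\delta$ of $F=\kk(S)$,
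$$
\delta J_S=0\quad\Longleftrightarrow\quad\delta y\in E+A_{y(t)}\,\g_F[[t]].
$$
\end{theorem}

\proof Take $\ai$ and $T'$ from Proposition \ref{balance}, and let $J_S$ be the part of weight zero in $I(\ai)$. Choose $\gamma$ positive on all $\chi_k$, and let $\aj$ be the preimage of $\m_{\gamma>0}$. It is admissible and $\aj=\aj^\perp$, so $E=E_\aj(y(t))$ is Lagrangian.

For $h\in\h_F$, let $\delta_h$ be the derivation with $\delta_hy=hy$. Note that $hy=hy(t)$, and that $A_{y(t)}\,\g_F[[t]]=(\h_F+\uu)\,y(t)$. If the right-hand condition holds, then, by (\ref{kernel}) and the inclusion $E\subset E_\ai(y(t))$, some derivation $\delta-\delta_h$ annihilates $I(\ai)$. Hence $\delta J_S=0$.

Conversely, let $\delta J_S=0$. Let $f,g\in I(\ai)$ be non-zero elements of the same weight $\psi$. Since $\ai$ is balanced, some non-zero $g'\in I(\ai)$ has weight $-n\psi$ with $n\geq1$. Then $f/g=(fg^{n-1}g')/(g^ng')$ is a quotient of elements of $J_S$. So the logarithmic derivative $\delta f/f$ depends only on the weight of $f$, and it does so additively. Therefore $\delta$ agrees on $I(\ai)$ with some $\delta_h$. Subtracting $\delta_h$, we may assume that $\delta I(\ai)=0$.

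Let $z=uy(t)$ be a normal arc for $\ai$. By (N1), $\delta z\in E_\ai(z)$. By Lemma \ref{malcev}, $\OO_\aj=\OO_\ai[s_1,\dots,s_r]$, where $s_k$ has $T'$-weight $\chi_k$. A derivation of the coefficients does not lower the order of a series, so
$$
ds_k(\delta z)=\delta\bigl(s_k(z)\bigr)=c_k\,s_k(z),\qquad c_k\in F[[t]].
$$
Since the $\chi_k$ are independent, there is $h'\in{\rm Lie}(T')\otimes F[[t]]$ with $ds_k(h'z)=c_ks_k(z)$ for all $k$. By (N2), $h'z\in E_\ai(z)$. Hence $\delta z-h'z\in E_\aj(z)$. Apply $u^{-1}$ and use the equality $u^{-1}\delta z=\delta y+(u^{-1}\delta u)\,y(t)$. This gives $\delta y\in E+\g_F[[t]]\,y(t)$. \proofend

\begin{remark}
{\rm For a nilpotent algebra every admissible subspace is balanced, and any $\ai$ with $\ai=\ai^\perp$ will do. In general, the choice matters. Let
$$
[p_k,q_k]=c,\quad [h,q_k]=q_k,\quad [h,p_k]=-p_k,\qquad k=1,\dots,n,\quad n\geq2,
$$
and let $a$ be the basis covector dual to $c$. The shifts of the invariants give $c$, $h$ and $\sum p_kq_k$, while $b(\g)=n+2$. The subspace spanned by $c,q_1,\dots,q_n$ contributes only the rational integrals $q_k/q_1$. The balanced subspace spanned by $c,q_1,p_2,\dots,p_n$ contributes the polynomials $q_1p_2,\dots,q_1p_n$.}
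\end{remark}

\subsection{The integrals}\label{integrals}

For each irreducible hypersurface $S$ in the singular set, let $p_S$ be its equation. It is a semi-invariant, so $p_S\in Z$. Since $p_S(a)\neq0$, the polynomial $p_S(x-\lambda a)$ has a constant leading coefficient in $\lambda$. Hence, for $f\in\kk[S]$ and $k\geq0$, the sum over its roots
\begin{equation}\label{trace}
f^{(k)}(x)=\sum_{p_S(x-\lambda a)=0}\lambda^kf(x-\lambda a)
\end{equation}
is a polynomial in $x$.

\begin{theorem}\label{explicit}
Let $\g$ satisfy $(*)$, and let $a$ be regular and fixed by $T$. Then the coefficients of the shifts $f(x-\lambda a)$, $f\in Z$, together with the polynomials $f^{(k)}$, $f\in J_S$, for all $S$ and $k$, form a complete family in bi-involution.
\end{theorem}

\proof Let $x$ be the generic point of $\g^*$. We apply Section \ref{forms} to $A=A_x$ and $B=A_a$ over the algebraic closure $\Omega$ of $\kk(\g^*)$.

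For $\lambda\in\Omega$, the point $x-\lambda a$ has transcendence degree at least $\dim\g-1$. Hence the rank drops exactly at the roots $\lambda_i$ of the polynomials $p_S(x-\lambda a)$, and each point $y_i=x-\lambda_ia$ is a generic point of one hypersurface $S$. The roots are distinct, since these polynomials are irreducible and not proportional. With $t=\lambda-\lambda_i$, one has $x-\lambda a=y_i-ta$, so Theorem \ref{local} provides a Lagrangian subspace $E_i\subset W_i$. Both conditions in that theorem are systems of linear equations over $\kk(S)$ on the tangent vector $\delta y$; for the second one, use the Smith normal form. So they remain equivalent over $\Omega$.

Let us find the vectors $\delta\in\g^*_\Omega$ annihilated by the differentials of our family. The differentials of $Z$ at $x-\lambda a$ span $\Ker A_\lambda$ over $\Omega(\lambda)$, so the shifts impose the condition $\delta\in D_0$. Since $p_S\in Z$, the derivatives of the roots $\lambda_i$ along such a vector vanish, and the derivative of $y_i$ is $\delta$. By the Vandermonde determinant, the polynomials (\ref{trace}) then impose the conditions $df(y_i)(\delta)=0$ for all $i$ and all $f$ in the respective algebra $J_S$. By Theorem \ref{local}, this means that $\delta\in E_i+\Lambda_i$.

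Thus the differentials of the family span the annihilator of the space $D$ of Theorem \ref{pencil}. This annihilator is isotropic for $A_x$ and $A_a$, and its dimension is $b(\g)$. \proofend

\subsection{Arbitrary solvable algebras and arbitrary shifts}\label{general}

\begin{theorem}\label{main}
Let $\g$ be a finite-dimensional solvable Lie algebra over an algebraically closed field of characteristic zero, and let $a\in\g^*$. Then there exist $\frac12(\dim\g+\ind\g)$ algebraically independent polynomials on $\g^*$ that commute with respect to both $\{\ ,\ \}$ and $\{\ ,\ \}_a$.
\end{theorem}

We first remove the assumptions on $a$.

\begin{lemma}\label{limit}
Theorem \ref{main} holds for the algebras that satisfy $(*)$.
\end{lemma}

\proof By Section \ref{orbit} and Theorem \ref{explicit}, it holds for all $a$ in a dense open set. Apply this over the field of Puiseux series in a variable $s$. For a given $a\in\g^*$, the points $a+sa'$, $a'\in\g^*$, are Zariski dense over this field. So, for one of them, there are $b=b(\g)$ independent polynomials $f_1,\dots,f_b$ in bi-involution. Their coefficients lie in $\kk((\varepsilon))$, where $\varepsilon$ is a root of $s$.

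Take the elements of $\kk((\varepsilon))[f_1,\dots,f_b]$ whose coefficients, as polynomials on $\g^*$, lie in $\kk[[\varepsilon]]$, and put $\varepsilon=0$. We obtain an algebra in bi-involution for $a$. This operation preserves the dimension of any finite-dimensional space of polynomials and does not raise the degrees. Hence Lemma \ref{growth} applies. \proofend

\paragraph{Proof of Theorem \ref{main}.} We use induction on $\dim\g$. Note that $b(\g)=\dim\g-\frac12\rk A_x$ for generic $x$.

Suppose that $\g$ has a semi-invariant $f\neq0$ with a non-zero character $\chi$, and let $\g'=\Ker\chi$. For generic $x$, the covector $\chi$ is proportional to $A_x(df)$, so $\Ker A_x\subset\g'$. Hence the restriction to $\g'$ lowers the rank of $A_x$ by two, and $b(\g')=b(\g)$. A complete family for $\g'$ and $a|_{\g'}$ is then a complete family for $\g$ and $a$.

Suppose now that all semi-invariants of $\g$ are invariant. Let $\g={\mathfrak c}\oplus\bigoplus_{\alpha\neq0}\g^\alpha$ be the root decomposition with respect to a Cartan subalgebra $\mathfrak c$. It is a grading by the free abelian group $\Gamma\subset{\mathfrak c}^*$ generated by the roots. Let $T$ be the torus with the character group $\Gamma$, let $\h={\rm Hom}(\Gamma,\kk)$ be its Lie algebra, and consider the solvable algebra $\widehat\g=\h\ltimes\g$. Each $c\in\mathfrak c$ defines $\tau(c)\in\h$ by $\tau(c)(\alpha)=\alpha(c)$. Put
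$$
\n=\{c-\tau(c):c\in{\mathfrak c}\}\oplus\bigoplus_{\alpha\neq0}\g^\alpha.
$$
By Lie's theorem, the ad-nilpotent elements of $\widehat\g$ form a subspace that contains $[\widehat\g,\widehat\g]=[\g,\g]$. So $\n$ consists of ad-nilpotent elements, and $\tau$ vanishes on ${\mathfrak c}\cap[\g,\g]$, whence $\n\supset[\widehat\g,\widehat\g]$. Thus $\n$ is a nilpotent ideal, and $\widehat\g=\h\oplus\n$ is the Lie algebra of a group $T\ltimes N$.

Choose bases of $\h$ and $\g$, and order the monomials on $\widehat\g^*$ lexicographically, with the variables $h_k\in\h$ first. Write a non-zero polynomial on $\widehat\g^*$ as
$$
f=h^\mu f^\circ+\mbox{terms with smaller exponents of }h,\qquad 0\neq f^\circ\in\kk[\g^*].
$$
Extend $a$ by zero on $\h$. Since $[\widehat\g,\widehat\g]\subset\g$, differentiation in a variable $h_k$ contributes to a bracket only terms with smaller exponents of $h$. So, for either bracket,
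\begin{equation}\label{lead}
\{f_1,f_2\}=h^{\mu_1+\mu_2}\{f_1^\circ,f_2^\circ\}+\mbox{terms with smaller exponents of }h.
\end{equation}

Let $f$ be a semi-invariant of $\widehat\g$. Its character vanishes on $\n$, is given on $\h$ by some $\alpha\in\Gamma$, and hence equals $\alpha$ on $\mathfrak c$. By (\ref{lead}), $f^\circ$ is a semi-invariant of $\g$ with the restricted character, so $\alpha=0$. Thus $\widehat\g$ satisfies $(*)$.

At a regular $T$-fixed point of $\widehat\g^*$, the kernel of the form contains $\h$. Hence the maximal ranks for $\widehat\g$ and $\g$ coincide, and $b(\widehat\g)=b(\g)+\dim\h$. By Lemmas \ref{limit} and \ref{growth}, there are $b(\widehat\g)$ polynomials $f_j$ on $\widehat\g^*$ in bi-involution with linearly independent leading exponents. By (\ref{lead}), the polynomials $f_j^\circ$ are in bi-involution on $\g^*$. Their leading exponents are obtained by deleting $\dim\h$ entries, so $b(\g)$ of them are linearly independent. The respective polynomials form the desired family. \proofend

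A constant bracket is compatible with the Lie--Poisson bracket exactly when it is given by a 2-cocycle of $\g$. The frozen brackets correspond to coboundaries.

\begin{corollary}\label{cocycle}
Let $\beta$ be a 2-cocycle of a solvable Lie algebra $\g$, and let $2\rho$ be the maximal rank of the forms $A_x+\mu\beta$. Then there exist $\dim\g-\rho$ algebraically independent polynomials on $\g^*$ that commute with respect to both the Lie--Poisson bracket and the bracket $\beta$.
\end{corollary}

\proof The central extension $\g\oplus\kk c$ defined by $\beta$ is solvable. Apply Theorem \ref{main} to it, with $a(c)=1$ and $a|_\g=0$, to obtain $\dim\g+1-\rho$ independent polynomials. On a generic hyperplane $c=\mu$, at least $\dim\g-\rho$ of them remain independent, and the two brackets become $A_x+\mu\beta$ and $\beta$. \proofend

\end{document}
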